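\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\FF}{\mathbb F}
\newcommand{\rd}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}

\title{Quantum Master Equation and Flat F-Manifolds\\ in the Presence of Anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

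\begin{document}
\maketitle

\begin{abstract}
J.-S.~Park proved that the moduli space of an anomaly-free BV QFT algebra is a flat F-manifold. We solve his quantum master equation, together with its higher homotopies, for binary QFT algebras with arbitrary anomaly, in any characteristic. The solution has a vector potential independent of $\hbar$, and we give exact formulas for the failure of potentiality and of associativity. If the anomaly begins at order $\hbar^r$, both properties hold modulo $t^r$. Finite-dimensional examples show that this exponent is optimal for every $r$. We also show that unobstructedness to finite loop order cannot replace the absence of anomaly: for every $r$ there is a dg BV algebra whose moduli space is smooth modulo $\hbar^r$ and whose F-manifold has no compatible flat structure.
\end{abstract}

\section{Introduction}

This paper continues Park's work \cite{P1,P2} by removing the hypotheses of the main theorem of \cite{P2}. The setting is a BV QFT algebra $(\C[[\hbar]],K,\cdot)$ with $K=Q+\hbar K^{(1)}+\cdots$. The obstruction to quantizing the classes in the $Q$-cohomology $H$ is a differential $\kappa=\hbar\kappa^{(1)}+\cdots$ on $H[[\hbar]]$, the \emph{anomaly}. Suppose that $\kappa=0$, that the ground field has characteristic zero, and that $H$ is finite-dimensional in each ghost number. Then \cite[Theorem 3.1]{P2} gives a versal solution $\Theta$ of $Ke^{-\Theta/\hbar}=0$ such that
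\begin{equation}\label{park}
\hbar\,\rd_\beta\rd_\gamma\Theta=\rd_\beta\Theta\cdot\rd_\gamma\Theta-A_{\beta\gamma}{}^\sigma\rd_\sigma\Theta-K_\Theta\Lambda_{\beta\gamma},
\end{equation}
where the tensor $A$ is independent of $\hbar$ and has the following properties:
\begin{enumerate}
\item commutativity and potentiality: $A_{\beta\gamma}{}^\sigma=\rd_\beta\rd_\gamma F^\sigma$;
\item associativity, which is the WDVV equation for the vector potential $F$;
\item unity: $A_{0\gamma}{}^\sigma=\delta_\gamma{}^\sigma$;
\item homogeneity: the product defined by $A$ has ghost number zero.
\end{enumerate}
In other words, the moduli space is a flat F-manifold \cite{Ma}.

If $\kappa\ne0$ there is no such $\Theta$, because its linear term would quantize every class. The moduli space then carries a homological vector field $v$, whose Lie derivative we write as $\Lie$. We show that \eqref{park}, corrected by $v$, is the one-form part of an equation that can always be solved. The solution gives a commutative unital product $A_1$, higher forms $A_2,A_3,\dots$, and a vector potential $F$ independent of $\hbar$. For a one-form $W_1$ that is $\Lie$-exact after inverting $\hbar$,
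$$
A_1=\rd^2F+(W_1)_+,\qquad \rd^2F\wedge\rd^2F=-d\Res_{\hbar=0}W_1 .
$$
Here $+$ denotes the part regular in $\hbar$. If $\kappa\equiv0\bmod\hbar^r$, the two error terms vanish modulo $(t,\hbar)^r$ and $t^r$ respectively. The case $r=\infty$ is Park's theorem. Since the proof involves no division, it also shows that the structure constants in that theorem are defined over any ring over which the complex splits. A further consequence is that the theorem holds on $H^0$ as soon as $\kappa$ vanishes in ghost numbers $-1$ and $0$.

One would like more, namely that a better choice of solution always removes the error terms, or at least does so when the moduli space is smooth. We disprove both statements. The exponent $r$ cannot be raised by any choice of solution (Theorem \ref{sharp}). Moreover, the moduli space can be smooth to any prescribed order in $\hbar$ while its multiplication is potential in no coordinate system (Theorem \ref{noflat}).

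The anomaly-free case goes back to Barannikov and Kontsevich \cite{BK}; smoothness under the hypothesis $\kappa=0$ is due to Terilla \cite{Te} and Katzarkov--Kontsevich--Pantev \cite{KKP}. The closest earlier work is Park's \cite{P3}. It treats binary QFT algebras with arbitrary $H$ in characteristic zero, develops master equations that allow an anomaly, and obtains the WDVV equation when $\kappa=0$. Our descendant equation, quantum coordinates and one-form equation have counterparts there. For dg BV algebras in characteristic zero, Drummond-Cole and Vallette \cite{DV} transfer a homotopy BV structure to $H$ without any hypothesis, and obtain a homotopy hypercommutative structure when $\kappa=0$; see also \cite{KMS,DSV}. Merkulov \cite{Me1,Me2} constructs the classical homotopy F-manifold, obstructed or not. The recent constructions \cite{PY,We} concern anomaly-free algebras. Our proof combines two known methods, homological perturbation and Barannikov's normalization of periods by Birkhoff factorization \cite{Ba}. To our knowledge the error formulas, the optimal estimates, the integral statement and the counterexamples are new.

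F-manifolds without a flat structure are known: David and Hertling \cite[Remarks 2.13]{DH} observe that an F-manifold has none if its reduced spectral cover is not Lagrangian. They leave open how much further the obstructions go. The examples of Theorem \ref{noflat} have a Lagrangian reduced spectral cover, so they exhibit a different obstruction.

Section 2 fixes the setting. Section 3 states the main theorem and derives its consequences. Section 4 contains the counterexamples, and Section 5 proves the main theorem. A technical proposition used in Section 4 is proved in the Appendix.

\section{Preliminary}

Let $\Bbbk$ be a commutative ring. Modules are $\mathbb Z$-graded, $|\hbar|=0$, and the Koszul sign rule is in force. The classical limit means setting $\hbar=0$.

\subsection{Binary QFT Algebra and Its Anomaly}

\begin{definition}[\cite{P3,Kr}]
A \emph{binary QFT algebra} is a unital graded commutative algebra $\C$ with a $\Bbbk[[\hbar]]$-linear operator $K=Q+\hbar K^{(1)}+\cdots$ of ghost number $1$ on $\C[[\hbar]]$, such that $K^2=0$, $K1=0$, and
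$$
[\cdots[K,a_1],\dots,a_n](1)=(-\hbar)^{n-1}\ell_n(a_1,\dots,a_n)\qquad(n\ge1)
$$
for maps $\ell_n$ with values in $\C[[\hbar]]$. It is a \emph{BV QFT algebra} if $\ell_n=0$ for $n\ge3$, and a \emph{dg BV algebra} if in addition $K=Q-\hbar\Delta$.
\end{definition}

Let $H$ be the cohomology of $(\C,Q)$ and $e_0$ the class of $1$. A \emph{contraction} consists of a differential $\kappa\equiv0\bmod\hbar$ on $H[[\hbar]]$, cochain maps $f:H[[\hbar]]\to\C[[\hbar]]$ and $p:\C[[\hbar]]\to H[[\hbar]]$ inducing the identity of $H$ in the classical limit, and a homotopy $h$, such that
\begin{equation}\label{contr}
pf=1,\quad 1-fp=Kh+hK,\quad hf=0,\quad ph=0,\quad h^2=0,\quad fe_0=1 .
\end{equation}
By the perturbation lemma \cite{Cr}, a contraction exists whenever $(\C,Q)$ is the direct sum of a contractible complex and a copy of $H$ containing $1$. This always holds over a field if $H\ne0$. If $\kappa=0$, any quantization map $f'$ with $f'e_0=1$ belongs to a contraction: take $p'=(pf')^{-1}p$ and $h'=h(1-f'p')$.

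We say that the anomaly has \emph{order at least $r$} if $\kappa\equiv0\bmod\hbar^r$. This always holds for $r=1$. It is equivalent to the condition that every class in $H$ be the classical limit of some $c\in\C[[\hbar]]$ with $Kc\equiv0\bmod\hbar^r$, as one sees by applying $f$ and $p$.

\subsection{Formal Calculus without Denominators}

A \emph{series} on a module $U$ with values in $V$ is a sequence of graded symmetric multilinear maps $Y^{[n]}:U^n\to V$, $n\ge0$. We think of it as $\sum Y^{[n]}(t,\dots,t)/n!$ and call $n$ the \emph{order}. A product of series is a sum over splittings of the arguments into two subsets. Substituting a series of degree zero without constant term into another series, for example into the exponential, is a sum over unordered partitions of the arguments. The derivative $\rd_aY$ inserts $a$ as the first argument. The Leibniz rule, the chain rule and the addition law for the exponential are bijections between these index sets, so they hold over any $\Bbbk$. For finite-dimensional $U$ in characteristic zero these are ordinary formal power series.

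Let $\cO(V)$ be the series on $H$, and $\Omega(V)$ the series on $H\oplus H[1]$, which we call forms. The two projections to $H$ are written $t$ and $dt$, and have degrees $0$ and $1$. Subscripts on forms indicate the form degree. Each $Y^{[n]}$ is allowed to be a Laurent series in $\hbar$. We write $Y=Y_++Y_-$, where $Y_+$ is \emph{regular} (no negative powers of $\hbar$) and $Y_-$ is \emph{polar} (only negative powers). The coefficient of $\hbar^{-1}$ is $\Res Y$. A term of order $n$ in $t$ containing $\hbar^j$ has \emph{weight} $n+j$; the arguments $dt$ are not counted.

A \emph{tensor} is an element of $\Omega(\Hom(V,V'))$, regarded as an operator $\Omega(V)\to\Omega(V')$. An example is the Jacobian $Y_*\in\cO(\Hom(H,V))$ of $Y\in\cO(V)$. A vector field $\xi$ is determined by $\xi t$ and acts by $\xi Y=(-1)^{|\xi||Y|}Y_*(\xi t)$. The maps $K,f,p,h$ act on values, so they commute with vector fields in the graded sense. The square of an odd vector field vanishing at the origin is again a vector field.

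Let $v$ be a vector field of degree $1$ that vanishes at the origin and has $v^2=0$. It extends to the vector field $L_v$ on $H\oplus H[1]$ with $L_v\,dt=-d(vt)$. Then $L_v^2=d^2=[L_v,d]=0$. The Lie derivative of $H$-valued forms is $\Lie=L_v-(vt)_*$. For $Y\in\cO(V)$ of degree zero, the chain rule gives the operator identity
\begin{equation}\label{jac}
(vY)_*=L_vY_*-Y_*\Lie .
\end{equation}

Finally, let $\Theta\in\cO(\C)$ be regular, of degree zero and without constant term. Put
$$
\ell(\Theta)=\sum_{n\ge1}\frac{\ell_n(\Theta,\dots,\Theta)}{n!},\qquad
K_\Theta=\sum_{n\ge0}\frac{\ell_{n+1}(\Theta,\dots,\Theta,-)}{n!} .
$$
Both are regular, and we write $Q_\Theta$ for the classical limit of $K_\Theta$. Expanding in commutators gives
\begin{equation}\label{conj}
e^{\Theta/\hbar}\,K\,e^{-\Theta/\hbar}=K_\Theta-\hbar^{-1}\ell(\Theta),\qquad
\ell(\Theta)_*=K_\Theta\Theta_*,\qquad K_\Theta1=0 .
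\end{equation}

\section{Statement of the Main Theorem and Its Consequences}

Fix a binary QFT algebra over $\Bbbk$ with a contraction. Nothing is assumed about $\kappa$ or about the size of $H$. Write $\rd_0=\rd_{e_0}$.

\begin{theorem}\label{main}
There exist
\begin{itemize}
\item a regular vector field $v$ of degree $1$, vanishing at the origin, with $v^2=0$, and a regular series $\Theta=ft+O(t^2)\in\cO(\C)$ of degree $0$;
\item regular tensors $\Phi=\Theta_*+\Lambda_1+\Lambda_2+\cdots\in\Omega(\Hom(H,\C))$ of degree $0$ and $A=A_1+A_2+\cdots\in\Omega(\End H)$ of degree $1$;
\item a series $F\in\cO(H)$ and a tensor $\FF=F_*+F_1+F_2+\cdots\in\Omega(\End H)$, both of degree $0$ and independent of $\hbar$;
\item a tensor $Z=1+Z_1+Z_2+\cdots\in\Omega(\End H)$ of degree $0$,
\end{itemize}
such that, with $\nabla=\Lie-\hbar d+A$ and $W=Z^{-1}[\Lie,Z]$, the following hold.
\begin{enumerate}
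\item Quantum descendant equation: $\ell(\Theta)+v\Theta=0$.
\item Quantum master equation: $(K_\Theta+L_v-\hbar d+d\Theta)\,\Phi=\Phi\,\nabla$.
\item Flatness and unity: $\nabla^2=0$, $\nabla e_0=dt$, $\rd_0\Theta=1$ and $\rd_0F=t$.
\item Quantum coordinates: $T:=\hbar\,(e_0-p\,e^{-\Theta/\hbar})$ satisfies $T=t-F/\hbar+O(\hbar^{-2})$ and $(\kappa+v)T=0$.
\item Potentiality and associativity up to anomaly:
$$
A=d\FF+W_+,\qquad (d\FF)^2=-d\Res W .
$$
\item If the anomaly has order at least $r$, then $vt$ has weight at least $r+1$ and $W$ has weight at least $r$. In particular
$$
A\equiv d\FF\mod (t,\hbar)^r,\qquad (d\FF)^2\equiv0\mod t^r .
$$
\end{enumerate}
\end{theorem}

\begin{example}[Low form degrees]
The one-form $A_1$ is a product $\circ$ of ghost number zero. Item 3 gives $A_1e_0=dt$, and $\nabla dt=\nabla^2e_0=0$ gives $A_1dt=0$. So $\circ$ is always unital and commutative. The one-form part of item 2 is
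\begin{equation}\label{one}
\hbar\,d(\Theta_*)=d\Theta\cdot\Theta_*-\Theta_*A_1+(K_\Theta+L_v)\Lambda_1-\Lambda_1\Lie .
\end{equation}
For $v=0$ this is \eqref{park}, once a Koszul sign is absorbed into $\Lambda_{\beta\gamma}$. The two-form parts of item 2 and of $\nabla^2=0$ are
\begin{align}
\hbar\,d(\Lambda_1)&=d\Theta\cdot\Lambda_1-\Lambda_1A_1-\Theta_*A_2+(K_\Theta+L_v)\Lambda_2-\Lambda_2\Lie,\label{two}\\
\hbar\,d(A_1)-A_1^2&=[\Lie,A_2].\label{curv}
\end{align}
At $t=\hbar=0$, equation \eqref{two} identifies $A_2$ as a Massey product of $(\C,Q)$. Thus the curvature of $A_1-\hbar d$ is the derivative of a Massey product along $v$. The one-form $d(F_*)$ is the product $\rd^2F$ of the Introduction.
\end{example}

\subsection{Anomaly-Free Theory over a Ring}

\begin{corollary}\label{free}
If $\kappa=0$, then $v=0$ and $A=d\FF$. Hence every $A_n$ is independent of $\hbar$, and $dA=A^2=0$. In particular \eqref{park} has a solution satisfying properties 1--4 of the Introduction, and the products $m_n=F^{[n]}:H^n\to H$ are defined over $\Bbbk$.
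\end{corollary}

\begin{proof}
Apply item 6 for every $r$.
\end{proof}

For example, let $P\in\Bbbk[x_1,\dots,x_n]$, and let $K=\sum_i(\rd P/\rd x_i-\hbar\,\rd/\rd x_i)\,\rd/\rd\eta_i$ with $|\eta_i|=-1$. Suppose that the partial derivatives of $P$ form a regular sequence and that the Jacobian ring has a $\Bbbk$-basis containing $1$. Then the Koszul complex splits and $H=H^0$, so $\kappa=0$. All structure constants of the $m_n$ therefore lie in $\Bbbk$, which may be $\mathbb Z[1/N]$ or a finite field.

\begin{remark}
For $v=0$, equation \eqref{two} is the equation of the quantum gauge in \cite{P2}, with $A_2$ and $\Lambda_2$ in the roles of $B$ and $X$. That gauge also asks that $X$ be independent of $\hbar$. We do not impose this normalization, which plays no part in \eqref{park} or in properties 1--4.
\end{remark}

\subsection{Anomaly-Free Ghost Numbers}

For a submonoid $\Sigma\subset\mathbb Z$, put $H^\Sigma=\bigoplus_{i\in\Sigma}H^i$ and $H^{\Sigma-1}=\bigoplus_{i\in\Sigma}H^{i-1}$. The main case is $\Sigma=\{0\}$.

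\begin{corollary}\label{sector}
Suppose that $\kappa$ vanishes on $H^\Sigma$ and on $H^{\Sigma-1}$. Then $Ke^{-\Theta/\hbar}=0$, equation \eqref{park} and properties 1--4 of the Introduction hold exactly on $H^\Sigma$.
\end{corollary}

\begin{proof}
Restrict $t$ and $dt$ to $H^\Sigma$. There $T$ takes values in $H^\Sigma$, so $vT=-\kappa T=0$. Since $T_*$ is invertible, $v$ vanishes on $H^\Sigma$, and so does $L_v$ of any form. By \eqref{jac} and item 4, $(\kappa+L_v)T_*=T_*\Lie$, which restricts to $\kappa T_*=-T_*(vt)_*$. As $T_*$ preserves $H^\Sigma$ and $H^{\Sigma-1}$, the tensor $(vt)_*$ kills both. Now $Z_1$ maps $H^\Sigma$ to $H^{\Sigma-1}$, so $W_1=[\Lie,Z_1]$ kills $H^\Sigma$. The claim follows from \eqref{one} and item 5.
\end{proof}

\subsection{The Classical Moduli Space}\label{classical}

If the anomaly has order at least $r$, item 6 shows that the classical obstruction $v|_{\hbar=0}$ is $O(t^{r+1})$. It also shows that the classical limit of $\circ$ is potential and associative modulo $t^r$.

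Suppose now that the classical limit of $v$ vanishes, so that the moduli space is smooth. In the classical limit, $\Theta_*$ is then a cochain map $(\cO(H),0)\to(\cO(\C),Q_\Theta)$. It is a quasi-isomorphism because it is one at $t=0$, and the same holds after restricting $t$ to a subspace. By \eqref{one} it identifies $\circ$ with the product on the cohomology of $Q_\Theta$, so $\circ$ is associative. For a dg BV algebra in characteristic zero with $\dim H<\infty$, this product is canonical and makes the moduli space an F-manifold \cite{Me1,Me2}. A \emph{compatible flat structure} is a torsion-free connection $D$ such that the operators $\xi\circ{}-\hbar D_\xi$ form a flat $\hbar$-connection. It exists exactly when $\circ$ is potential in some coordinates \cite{Ma}.

\section{Anomaly and Failure of WDVV Equation}

In this section $\Bbbk$ is a field of characteristic zero. A \emph{classical solution} is a tuple $(v,\Theta,A_1,\Lambda_1)$ independent of $\hbar$, with the degrees given in Theorem \ref{main}, that satisfies the classical limits of item 1 and of \eqref{one}. We require that $v$ vanish at the origin, that the linear term of $\Theta$ choose cocycle representatives, that $\rd_0\Theta=1$, and that $\circ$ be commutative with unit $e_0$. Every solution of the master equation, for any contraction, has such a classical limit.

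\begin{theorem}\label{sharp}
For every $r\ge1$ there are finite-dimensional dg BV algebras $\C_{\rm I}$ and $\C_{\rm II}$, with anomaly of order exactly $r$, for which every classical solution has the following property.
\begin{enumerate}
\item[(I)] For $\C_{\rm I}$, the product $A_1$ is associative, but it is not congruent modulo $t^{r+1}$ to $\rd^2F$ for any $F$.
\item[(II)] For $\C_{\rm II}$, the product $A_1$ is not associative modulo $t^{r+1}$. If $r\ge2$, neither is any commutative product of ghost number zero that is congruent to $A_1$ modulo $t^r$.
\end{enumerate}
\end{theorem}

The last statement applies in particular to the potential of Theorem \ref{main}. The next theorem removes the dependence on homogeneity from (I).

\begin{theorem}\label{noflat}
For every $r\ge1$ there is a dg BV algebra with the following properties. Its cohomology is finite-dimensional and lies in ghost numbers $-1$ and $0$. The equation $\ell(\Theta)=0$ has a versal solution modulo $\hbar^r$. The F-manifold structure on the formal neighbourhood of $0$ in $H^0$ admits no compatible flat structure.
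\end{theorem}

\subsection{Two Families of dg BV Algebras}

Take the free graded commutative algebra on even generators $x,y,z_1,\dots,z_r$ and odd generators $w,u_0,\dots,u_{r-1}$. Define monomials $q,q_0,\dots,q_r$ and a pair $\tau$ by the table
$$
\begin{array}{c|ccccc}
 & q & q_0 & q_1 & q_j\ (j\ge2) & \tau\\ \hline
{\rm I} & y^{r+1} & x^ry & z_1 & z_j & (r,\,r+1)\\
{\rm II} & x^2 & xy^{r+1} & xz_1 & z_j & (2,\,2r+1)
\end{array}
$$
and put
$$
Q=q\frac{\rd}{\rd w}+\sum_{j=0}^{r-1}q_j\frac{\rd}{\rd u_j},\qquad
\Delta=\sum_{j=0}^{r-1}z_{j+1}\frac{\rd^2}{\rd y\,\rd u_j}.
$$
Give $x$ and $y$ the bidegrees $(1,0)$ and $(0,1)$, and give the other generators the unique bidegrees for which $Q$ and $\Delta$ preserve bidegree. Then $q_r$ has bidegree $\tau$. Let $\C$ be the quotient by all monomials whose bidegree is not componentwise at most $\tau$.

No product of two odd generators survives in $\C$. Write $\C=\C_0\oplus\C_1$ and $H=H_0\oplus H_1$ for the even and odd parts. Both $Q$ and $\Delta$ kill $\C_0$ and map $\C_1$ to $\C_0$. All their composites vanish, so $K=Q-\hbar\Delta$ defines a dg BV algebra.

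Put $n_x=2r+2$ and $n_y=2r+3$. Give a monomial of bidegree $(i,j)$ the ghost number $4(in_x+jn_y)$ if it is even, and one less if it is odd. The integers $n_x,n_y$ are coprime and exceed the entries of $\tau$. Hence
\begin{equation}\label{generic}
in_x+jn_y=i'n_x+j'n_y,\quad i,j\ge0,\quad (0,0)\le(i',j')\le\tau\quad\Longrightarrow\quad(i,j)=(i',j').
\end{equation}

The operator $Q$ sends odd monomials to monomials. So $H_0$ has as a basis the even monomials not divisible by $q,q_0,\dots,q_{r-1}$, and $H_1$ is spanned by differences of odd monomials with the same image. Explicitly:
$$
\begin{array}{c|l|l}
 & \text{basis of }H_0 & \text{basis of }H_1\\ \hline
{\rm I} & x^iy^j\ (i<r,\ j\le r),\ \ x^r,\ \ q_r & \mu=y^ru_0-x^rw\\
{\rm II} & y^m\ (m\le2r+1),\ \ xy^m\ (m\le r),\ \ y^mz_1\ (m<r),\ \ q_r & y^m(xu_0-y^{r+1}w)\ (m\le r)
\end{array}
$$

\begin{lemma}\label{order}
In both cases the anomaly has order exactly $r$.
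\end{lemma}

\begin{proof}
Even elements are $K$-closed. Put $u_0'=u_0$ in case I, $u'_0=xu_0$ in case II, and $u'_j=u_j$ for $j\ge1$. An odd basis element has the form $y^mu_0'-gw$. The following sum telescopes:
\begin{equation}\label{lift}
K\Big(\sum_{j=0}^{r-1}\hbar^j\,\frac{d^jy^m}{dy^j}\,u_j'-gw\Big)=-\hbar^r\,\frac{d^ry^m}{dy^r}\,q_r .
\end{equation}
For $m=r$ the right side is $-r!\,\hbar^rq_r$, and $q_r$ is not exact.
\end{proof}

\subsection{Optimality of the Estimates}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix a classical solution and restrict $t$ to the plane spanned by $x,y\in H_0$, with coordinates $t_x,t_y$. For $a\in H_0$ write $\Theta_a=\rd_a\Theta$ and $A_a=a\circ{}$. By \eqref{generic}, everything below is homogeneous for the bidegree, where $t_x$ and $t_y$ have bidegrees $(-1,0)$ and $(0,-1)$.

No ghost number is congruent to $1$ modulo $4$, so $v$ vanishes on $H_0$. Hence \eqref{one} gives
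\begin{equation}\label{prod}
\Theta_a\Theta_b\equiv\Theta_{a\circ b}\mod I\qquad(a,b\in H_0),
\end{equation}
where $I=Q_\Theta\,\C_1[t_x,t_y]$. This is the ideal of $\C_0[t_x,t_y]$ generated by $q$ and the elements $q_j+z_{j+1}\,\rd\Theta/\rd y$ for $0\le j<r$. The coefficient of the monomial $1$ in $\rd\Theta/\rd y$ is $t_y$.

Let $\pi$ be the quotient map of $\C_0[t_x,t_y]$ by $I$ and by the $\Bbbk[t_x,t_y]$-span of all monomials other than $q_0,\dots,q_r,z_1$. Among the retained monomials only $q_0$, and $q_1$ in case II, are decomposable. Only these can occur in a product of two or more factors $\Theta_a$ of non-zero bidegree. Also $\pi(\Theta_{q_r})=q_r$, because no exact monomial of bidegree $\tau$ is retained.

\medskip\noindent\emph{Case I.} We first show that $v=0$. By ghost number modulo $4$, a non-zero component of $v$ has $\mu$ among its arguments. Since $|\mu|+1$ is the largest ghost number, its other arguments equal $e_0$. But applying $\rd_0$ to item 1 gives $[\rd_0,v]=0$, and the linear part of item 1 shows that $v$ has no linear term. So $v=0$, and $A_1$ is associative by Section \ref{classical}.

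The target of $\pi$ has the relations $q_j=-t_yq_{j+1}$, so it is free on $q_r$. The coefficient of $q_0$ is $1$ in $\Theta_x^r\Theta_y$ and $0$ in $\Theta_y^{r+1}$. Therefore
\begin{equation}\label{piI}
\pi(\Theta_x^r\Theta_y)=(-t_y)^rq_r,\qquad \pi(\Theta_y^{r+1})=0 .
\end{equation}
Consider $X=A_x-\hbar\,\rd/\rd t_x$ and $Y=A_y-\hbar\,\rd/\rd t_y$ on $H_0[t_x,t_y,\hbar]$. The bidegrees force
$$
X^rYe_0=c_1(\hbar)\,t_y^rq_r,\qquad Y^{r+1}e_0=c_2(\hbar)\,t_x^rq_r,\qquad A_xq_r=A_yq_r=0 .
$$
By \eqref{prod} and \eqref{piI}, $c_1(0)=(-1)^r$ and $c_2(0)=0$. Hence
$$
Y^rX^rYe_0-X^rY^{r+1}e_0=r!\,(-\hbar)^r(c_1-c_2)\,q_r\not\equiv0\mod(t,\hbar)^{r+1}.
$$
If $A_1\equiv\rd^2F\bmod t^{r+1}$, then $[X,Y]=\hbar\,(\rd A_x/\rd t_y-\rd A_y/\rd t_x)$ vanishes modulo $(t,\hbar)^{r+1}$. Since $X$ and $Y$ preserve the powers of the ideal $(t,\hbar)$, this is a contradiction.

\medskip\noindent\emph{Case II.} Set $t_x=0$ and write $s=t_y$. The relations in the target of $\pi$ come from $u_0$, from $xu_0$ and from the $u_j$ with $j\ge1$. They are
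$$
q_0=-sz_1,\qquad sq_1=0,\qquad q_j=-sq_{j+1}\quad(1\le j<r).
$$
So the target is $\Bbbk[s]\,z_1\oplus(\Bbbk[s]/s^r)\,q_r$, and $q_1=(-s)^{r-1}q_r$. The bidegrees force
\begin{equation}\label{shape}
A_y^{r+1}A_xe_0=\sum_{m<r}c_m\,s^{m+1}y^mz_1,\qquad A_x(y^mz_1)=c'_m\,s^{r-1-m}q_r,\qquad A_yA_x^2e_0=0
\end{equation}
for constants $c_m,c_m'$. They also give
$$
\pi(\Theta_{y^mz_1})=\delta_{m0}\,z_1,\qquad \pi(\Theta_y^{r+1}\Theta_x)=q_0,\qquad \pi(\Theta_x\Theta_{y^mz_1})=\delta_{m0}\,q_1 .
$$
By \eqref{prod}, $c_0=-1$ and $c'_m=(-1)^{r-1}\delta_{m0}$. Thus
$$
A_xA_y^{r+1}A_xe_0=(-s)^rq_r,\qquad A_y^{r+1}A_x^2e_0=0 .
$$
So $A_x$ and $A_y$ do not commute modulo $s^{r+1}$, and the product is not associative modulo $t^{r+1}$. The equations \eqref{shape} hold for any product of ghost number zero. If $r\ge2$, the constants $c_0$ and $c_m'$ depend only on the product modulo $t^r$. This proves the last assertion.
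\end{proof}

\begin{remark}
Case I with $\Sigma=4\mathbb Z$ shows that the hypothesis on $H^{\Sigma-1}$ in Corollary \ref{sector} cannot be dropped. The hypothesis on $H^\Sigma$ is necessary for $\Theta$ to exist.
\end{remark}

\subsection{A Smooth Moduli Space without Flat Structure}

We now put all of $\C_0$ in ghost number zero. To recover the lost grading, we build it into the multiplication in such a way that any flat structure must respect it.

\begin{proof}[Proof of Theorem \ref{noflat}]
Regrade $\C=\C_{\rm I}$ so that $\C_0$ and $\C_1$ have ghost numbers $0$ and $-1$. Let $N$ be the derivation that multiplies a monomial of bidegree $(i,j)$ by $in_x+jn_y$. It commutes with $K$. Adjoin free generators $a$ and $\eta$ of ghost numbers $0$ and $-1$, and put
$$
\C'=\C[a,\eta],\qquad K'=K+(a^2-\hbar N)\frac{\rd}{\rd\eta}.
$$
This is a dg BV algebra with cohomology $H\otimes\Bbbk[a]/(a^2)$.

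Let $\hat\mu$ be the lift of $\mu$ in \eqref{lift}. Let $\Theta$ be the generic linear combination of the elements $ba^k$ and $\hat\mu a^k$, where $k=0,1$ and $b$ runs over the monomial basis of $H_0$. The bracket $\ell_2$ vanishes on these elements, because $K'$ kills $\C_0[a]$ and $\hat\mu$ has the top bidegree. Hence $\ell(\Theta)=K'\Theta\equiv0\bmod\hbar^r$.

Restrict the tangent algebra of the ghost number zero moduli space to the subspace $\Theta=t_xx+t_yy+t_aa$, and call the result $\cT$. By Section \ref{classical}, $\cT$ is the cokernel of $Q_\Theta$ in $\C_0[a][[t_x,t_y,t_a]]$, and it is free over $\Bbbk[[t_x,t_y,t_a]]$ on the elements $ba^k$. The three coordinate vector fields are $x,y,a\in\cT$. The images of $w$, of the $u_j$ and of $\eta$ under $Q_\Theta$ give
\begin{equation}\label{rel}
y^{r+1}=0,\qquad x^ry=(-t_y)^rq_r,\qquad a^2+n_xt_xx+n_yt_yy=0 .
\end{equation}
In particular $x,y,a$ are nilpotent, and $\cT$ is local.

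Suppose that a compatible flat structure exists. We may take $\Bbbk$ algebraically closed. The flat $\hbar$-connection gives commuting $\Bbbk[[\hbar]]$-linear operators $X,Y,U$ on $\E=\cT[[\hbar]]$, with classical limits $x,y,a$. They satisfy
\begin{equation}\label{weyl}
[X,t_x]=[Y,t_y]=[U,t_a]=-\hbar ,
\end{equation}
and their other commutators with the coordinates vanish. By \eqref{rel}, the operator
$$
L=\hbar^{-1}\big(U^2+n_xt_xX+n_yt_yY\big)
$$
is well defined on $\E$. By Proposition \ref{grading}, it yields a decomposition $\E=\prod_{\lambda\in\Bbbk}\E_\lambda$. In it $X,Y,t_x,t_y$ have degrees $n_x,n_y,-n_x,-n_y$, while $U,t_a,\hbar$ have degree $0$.

The residue map $\E\to\cT\to\Bbbk$ is continuous, so some homogeneous $\varepsilon\in\E$ maps to a unit $\bar\varepsilon$ of $\cT$. Shift the grading so that $\varepsilon$ has degree $0$. Each element $ba^k\bar\varepsilon$ of $\cT=\E/\hbar\E$ is then homogeneous of degree $in_x+jn_y$, where $(i,j)$ is the bidegree of $b$. This is clear if $b$ is a monomial in $x,y$. For $b=q_r$ it follows from \eqref{rel}, because $\cT$ has no $t_y$-torsion. Homogeneous lifts of these elements form a basis of $\E$ over $\Bbbk[[t_x,t_y,t_a,\hbar]]$.

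The largest degree in $\E$ is $\omega=rn_x+(r+1)n_y$. Expanding in our basis and using \eqref{generic}, we get
$$
X^rY\varepsilon=t_y^r\zeta_1,\qquad Y^{r+1}\varepsilon=t_x^r\zeta_2,\qquad \zeta_1,\zeta_2\in\E_\omega .
$$
Both $X$ and $Y$ kill $\E_\omega$. So \eqref{weyl} gives
$$
r!\,(-\hbar)^r\zeta_1=Y^rX^rY\varepsilon=X^rY^{r+1}\varepsilon=r!\,(-\hbar)^r\zeta_2 ,
$$
and $\zeta_1=\zeta_2$. But by \eqref{rel} their classical limits are $(-1)^rq_r\bar\varepsilon\ne0$ and $0$. This is a contradiction.
\end{proof}

\begin{remark}
The proof excludes every flat $\hbar$-connection with classical limit $\circ$, whether or not it is torsion-free. On the whole moduli space of ghost number zero, all basis vectors other than the unit are nilpotent, since $a^2=-N\Theta$. The reduced spectral cover is therefore the graph of the exact form $dt^0$, which is Lagrangian.
\end{remark}

\section{Proof of the Main Theorem}

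We construct $\Theta$ and $v$, change coordinates, transfer the connection $d\Theta-\hbar d$ to $H$, and finally change the frame.

\subsection{The Descendant Equation}

This step is the Kuranishi construction.

\begin{lemma}\label{kur}
There are $\Theta$ and $v$ as in Theorem \ref{main} with $\ell(\Theta)+v\Theta=0$, $h\Theta=0$ and $\rd_0\Theta=1$.
\end{lemma}

\begin{proof}
Define $\Theta$ order by order, and then $v$, by
$$
\Theta=ft-h\big(\ell(\Theta)-K\Theta\big),\qquad vt=-p\,\ell(\Theta).
$$
Both are regular. By \eqref{contr}, $p\Theta=t$, $h\Theta=0$ and $hK\Theta=\Theta-ft$. Hence $R=\ell(\Theta)+v\Theta$ satisfies $pR=0$ and $hR=0$, so that $R=hKR$.

By \eqref{conj}, $e^{\Theta/\hbar}(K+v)e^{-\Theta/\hbar}=K_\Theta+v-R/\hbar$ as operators. Apply the square of this identity to $1$. Since $(K+v)^2=v^2$ is a vector field, we obtain
\begin{equation}\label{bianchi}
v^2\Theta=K_\Theta R+vR-\hbar^{-1}R\cdot R .
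\end{equation}
Applying $h$ kills $v^2\Theta$ and $vR$, and leaves
$$
R=hKR=-h(K_\Theta-K)R+\hbar^{-1}h(R\cdot R).
$$
The series $R$ has no constant term, so the right side has higher order than $R$. Thus $R=0$. Applying $p$ to \eqref{bianchi} now gives $v^2t=0$.

Differentiating the definition of $\Theta$ gives $\big(1+h(K_\Theta-K)\big)\rd_0\Theta=1$. The operator on the left is invertible and fixes $1$. So $\rd_0\Theta=1$.
\end{proof}

\subsection{Quantum Coordinates}

Define $T$ as in item 4. Then $T=t+O(t^2)$, and
\begin{equation}\label{T}
(\kappa+v)T=0,\qquad \rd_0T=e_0-T/\hbar ,\qquad T_*=p\,e^{-\Theta/\hbar}\,\Theta_* .
\end{equation}

\begin{lemma}\label{coord}
In Lemma \ref{kur} we may also arrange that $T-t$ is polar.
\end{lemma}

\begin{proof}
Let $\varphi=t+O(t^2)$ be regular of degree zero. The term of order $n$ in $T'=T(\varphi)$ is $\varphi^{[n]}$ plus an expression in the lower terms of $\varphi$. So there is a unique such $\varphi$ for which $T'-t$ is polar. Replace $\Theta$ by $\Theta(\varphi)$, and $v$ by the regular vector field $v'$ with $v'(Y(\varphi))=(vY)(\varphi)$ for all $Y$.

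Only the unity needs checking. Put $\delta=\rd_0\varphi-e_0$. By the chain rule and \eqref{T},
$$
T_*(\varphi)\,\delta=(\rd_0T'-e_0)+T'/\hbar ,
$$
which is polar. The term of lowest order on the left is that of $\delta$, which is regular. Hence $\delta=0$, and $\rd_0(\Theta(\varphi))=1$.
\end{proof}

Put $F=-\Res T$. This proves items 1 and 4. The coefficient of $\hbar^{-1}$ in the second equation of \eqref{T} gives $\rd_0F=t$.

\subsection{The Master Equation}

By \eqref{conj} and item 1,
\begin{equation}\label{D}
\D:=e^{\Theta/\hbar}(K+L_v-\hbar d)\,e^{-\Theta/\hbar}=K_\Theta+L_v-\hbar d+d\Theta .
\end{equation}
So $\D$ is regular and $\D^2=0$.

\begin{lemma}\label{transfer}
There are regular $\Phi$ and $\nabla=\Lie-\hbar d+A$, of the form given in Theorem \ref{main}, with $\D\Phi=\Phi\nabla$, $\nabla^2=0$ and $\Phi e_0=1$.
\end{lemma}

\begin{proof}
The tensor $\rho=K_\Theta-K+d\Theta$ has positive order, so $1+h\rho$ is invertible. Let
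$$
\mathcal H=\{Y\in\Omega(\C): hY=0,\ h\D Y=0\}.
$$
It is preserved by $\D$. Since $h$ anticommutes with $L_v$ and $d$, the condition $hY=0$ implies $h\D Y=(1+h\rho)Y-fpY$. It follows that $(1+h\rho)^{-1}f$ is a bijection $\Omega(H)\to\mathcal H$ with inverse $p$. The tensor $p\Theta_*=1+O(t)$ is invertible. Define
$$
\Phi=(1+h\rho)^{-1}f\,p\Theta_*,\qquad \nabla=(p\Theta_*)^{-1}p\,\D\,\Phi .
$$
Then $\Phi$ is a bijection onto $\mathcal H$, so $\D\Phi=\Phi\nabla$ and $\nabla^2=0$. Also $\nabla-L_v+\hbar d$ is a regular tensor.

It remains to find the parts of form degree zero. Taking the Jacobian of item 1 and using \eqref{jac} and \eqref{conj}, we get
\begin{equation}\label{tangent}
(K_\Theta+L_v)\,\Theta_*=\Theta_*\Lie .
\end{equation}
Apply $h$ and use $h\Theta_*=0$. This gives $\big(1+h(K_\Theta-K)\big)\Theta_*=fp\Theta_*$, that is, $\Phi_0=\Theta_*$. Since $\Theta_*$ is injective, \eqref{tangent} then gives $\nabla_0=\Lie$.

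Finally $1\in\mathcal H$, because $h1=0$ and $h\D1=h\,d\Theta=0$. As $p1=e_0=p\Theta_*e_0$, we have $\Phi e_0=1$.
\end{proof}

\subsection{The Potential}

Consider the tensor $S=p\,e^{-\Theta/\hbar}\Phi\in\Omega(\End H)$. Its constant term is $1$, and its part of form degree zero is $G:=T_*$. By \eqref{D} and Lemma \ref{transfer},
\begin{equation}\label{S}
(\kappa+L_v-\hbar d)\,S=S\,\nabla,\qquad Se_0=e_0-T/\hbar .
\end{equation}
Solving order by order, there is a unique factorization $S=S'S''$ with $S'-1$ polar and $S''$ regular, both with constant term $1$. By Lemma \ref{coord}, $G-1$ is polar, so $S''_0=1$. The form $S''e_0-e_0=S'^{-1}(e_0-T/\hbar)-e_0$ is both regular and polar, so $S''e_0=e_0$.

Replace $\Phi$ by $\Phi S''^{-1}$ and $\nabla$ by $S''\nabla S''^{-1}$. Lemma \ref{transfer} and \eqref{S} remain true, and now $S-1$ is polar. By \eqref{S} and \eqref{T}, $\nabla e_0=S^{-1}dT$. This is regular and differs from $dt$ by a polar form, so it equals $dt$. Items 2 and 3 are proved.

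Define
$$
\FF=-\Res S,\qquad Z=G^{-1}S,\qquad \mathbb A=-\hbar\,S^{-1}d(S).
$$
The part of $\FF$ of form degree zero is $F_*$, and $\mathbb A-d\FF$ is polar. The part of \eqref{S} of form degree zero is $(\kappa+L_v)G=G\Lie$. Hence $S^{-1}(\kappa+L_v)S=Z^{-1}\Lie Z=\Lie+W$, and \eqref{S} becomes
$$
A=\mathbb A+W .
$$
Since $A$ is regular, separating regular and polar parts gives
$$
A=d\FF+W_+,\qquad \mathbb A=d\FF-W_- .
$$
The operator $\mathbb A-\hbar d=S^{-1}(-\hbar d)S$ has square zero, so $\mathbb A^2=\hbar\,d(\mathbb A)$. The coefficient of $\hbar^0$ in this identity is $(d\FF)^2=-d\Res W$. This is item 5.

\subsection{The Estimates}

Regular tensors have non-negative weight, and so does $e^{-\Theta/\hbar}$, because $\Theta$ is regular and $O(t)$. Therefore $S$, $G^{\pm1}$ and $Z^{\pm1}$ have non-negative weight, and $T$ has weight at least $1$.

Suppose that $\kappa\equiv0\bmod\hbar^r$. By \eqref{T}, $vt=-G^{-1}\kappa T$ has weight at least $r+1$. So $L_v$ and $(vt)_*$ raise weight by at least $r$, and $W=Z^{-1}[\Lie,Z]$ has weight at least $r$. It follows that $W_+\equiv0\bmod(t,\hbar)^r$ and $\Res W=O(t^{r+1})$. With item 5 this gives item 6, and the proof of Theorem \ref{main} is complete. \qed

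\appendix
\section{Appendix}

We prove the proposition used for Theorem \ref{noflat}, keeping the notation of that proof.

\begin{proposition}\label{grading}
There is a decomposition $\E=\prod_{\lambda\in\Bbbk}\E_\lambda$, compatible with the $(t,\hbar)$-adic topology, in which $X,Y,t_x,t_y$ have degrees $n_x,n_y,-n_x,-n_y$ and $U,t_a,\hbar$ have degree $0$.
\end{proposition}

\begin{proof}
From \eqref{weyl} we obtain
\begin{gather*}
[L,X]=n_xX,\quad [L,Y]=n_yY,\quad [L,t_x]=-n_xt_x,\quad [L,t_y]=-n_yt_y,\\
[L,t_a]=-2U,\quad [L,U]=[L,\hbar]=0 .
\end{gather*}
Let $J^n\subset\E$ be the sum of the images of all words of length at least $n$ in these seven operators. By the relations above, $J^n$ is preserved by $L$, as well as by the seven operators.

Let $\mathfrak m=(t_x,t_y,t_a,\hbar)$. Then $J^n\supset\mathfrak m^n\E$, so $J^n$ has finite codimension. On $\mathfrak m^i\E/\mathfrak m^{i+1}\E$ the coordinates and $\hbar$ act as zero. The commuting operators $X,Y,U$ act there nilpotently; for instance $X$ acts as $x-\hbar\,\rd/\rd t_x$, with $x$ nilpotent. Hence each $\mathfrak m^i\E$ contains some $J^n$, and $\E=\varprojlim\E/J^n$.

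Let $\E_\lambda$ be the inverse limit of the generalized $\lambda$-eigenspaces of $L$ on the finite-dimensional spaces $\E/J^n$. Then $\E=\prod_\lambda\E_\lambda$. Each of the seven operators is a generalized eigenvector of $[L,-]$ whose eigenvalue is the stated degree, so it shifts $\lambda$ by that amount.
\end{proof}

\end{document}
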